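\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\vt{\vartheta}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\T{{\mathbb T}}
\def\AA{{\mathcal A}}
\def\KK{{\mathcal K}}
\DeclareMathOperator{\SL}{SL}
\def\nub{{\bar \nu}}
\def\zetab{{\bar \zeta}}
\def\id{{\rm id}}
\def\vee{{\sf v}}
\def\om{\omega}
\def\tao{\tau_0}
\def\cc{{\rm c}}
\def\e{{\rm e}}

\title{Langlands duality of elliptic classes via symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Weber showed that the local elliptic classes of Schubert varieties in a full flag variety agree with those in the Langlands dual flag variety, once equivariant and dynamical variables are exchanged. We give a short proof, in all types, from the defining recursion alone. The local classes are the coefficients of one element, the sum of the elliptic Demazure--Lusztig operators over the Weyl group. This sum is also fixed by the operators of the dual group, and the duality is read off from that invariance.
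\end{abstract}

\maketitle

\section{Introduction}

\subsection{Elliptic characteristic classes}
Let $G$ be a simply connected semisimple complex group, with Borel subgroup $B$ and Weyl group $W$. Building on work of Borisov and Libgober \cite{BL}, Rim\'anyi and Weber \cite{RW19} attached an equivariant elliptic class to each Schubert variety $X_\om\subset G/B$. Localizing at a torus fixed point $\sigma\in W$ and normalizing, one gets a function $\EE_\sigma(X_\om)$ of equivariant variables $\zeta_s$, dynamical variables $\nu_s$, and a parameter $h$. Here $s$ runs over the simple reflections. For the Langlands dual group $G^\vee$ the two sets of variables trade places.

\subsection{3d mirror symmetry}
Mirror symmetry of three-dimensional gauge theories predicts that this exchange of variables matches the elliptic classes of dual spaces, see \cite{AO}. For $G=\SL_n$ the prediction was confirmed in \cite{RSVZ}. For arbitrary $G$ it is the main theorem of \cite{RW22}, which identifies
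\[
\EE_{\tao\om^{-1}}(X_{\tao\sigma^{-1}})
\qquad\text{with}\qquad
\EE_\sigma(X^\vee_\om)
\]
up to a sign and a substitution. Here $\tao\in W$ is the longest element and $X_\om^\vee\subset G^\vee/B^\vee$ is a Schubert variety.

The proof in \cite{RW22} starts from two recursions of \cite{RW19}, the Bott--Samelson and the R-matrix recursion, each with a length-increasing and a length-decreasing case. It follows the normalizing factor through all four cases, and then transforms one normalized recursion into the other. Lenart, Zhao and Zhong \cite[Appendix A]{LZZ} gave a second proof, using periodic Hecke modules and their Poincar\'e pairings. A related statement says that certain transition matrices for $G$ and $G^\vee$ are inverse to each other, and it has a short proof by comparing recursions \cite{LXZ}. To pass from there to the theorem above one needs further identities, of the kind proved in \cite{Zh}, relating such a matrix to its inverse.

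\subsection{The result}
We prove the duality of \cite{RW22} in full (Theorem~\ref{main} below) from just one of those four cases. It is the length-increasing Bott--Samelson recursion, which serves as the definition of the classes. Our only other tools are standard facts on root systems and one classical formula of Weierstrass. We do not use the R-matrix recursion or the length-decreasing cases as input, and no pairing or inverse matrix appears.

The idea is to add up all the classes. The defining recursion says that they are the coefficients of the operators in a representation of $W$. The sum $\Omega^\vee$ of these operators for $G^\vee$ is a fixed vector, as is any sum over a finite group. Being fixed by a simple reflection is an equation
\[
a\,\Omega^\vee=(b-d)\,\Omega^\vee .
\]
Written as $(a+d)\,\Omega^\vee=b\,\Omega^\vee$, it says that $\Omega^\vee$ is fixed by the corresponding operator for $G$. The operators for $G$ permute the graded pieces of $\Omega^\vee$, so they produce every piece from the top one, which is a single monomial. This is the theorem.

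Several ingredients come from earlier work. The operators and their Weyl group relations are due to \cite{RW19}. Solving a three-term relation for a different term is the central observation of \cite{RSVZ, RW22}. The skew group ring of $W\times W$ is a variant of the ring of Kostant and Kumar \cite{KK}. It is used for elliptic classes in \cite{LZZ, Zh, LXZ}, and the first two of these papers also use an anti-involution similar to ours. What we add is the fixed vector argument, which replaces the comparison of recursions.

\section{Preliminaries}

Let $\Phi_+$ be the set of positive roots and $S\subset W$ the set of simple reflections. Write $\alpha_s$ for the simple root of $s\in S$, and put $N=|\Phi_+|=\ell(\tao)$. We use three facts from \cite[\S\S1.4--1.8]{Hu}:
\begin{itemize}
\item $s$ permutes $\Phi_+\setminus\{\alpha_s\}$;
\item $\ell(\om s)>\ell(\om)$ if and only if $\om(\alpha_s)\in\Phi_+$;
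\item for a reduced word $\tao=s_1\cdots s_N$, the roots $s_1\cdots s_{i-1}(\alpha_{s_i})$ enumerate $\Phi_+$.
\end{itemize}

Let $\KK$ be the field of meromorphic functions of the independent variables $\zeta_s$, $\nu_s$ ($s\in S$) and $h$, each ranging over $\CC^*$. For a root $\alpha=\sum m_s\alpha_s$ with coroot $\alpha^\vee=\sum n_s\alpha_s^\vee$ set
\[
\zeta_\alpha=\prod_{s\in S}\zeta_s^{m_s},\qquad \nu_\alpha=\prod_{s\in S}\nu_s^{n_s}.
\]
These are the functions $\e^{-\alpha}$ and $h^{\alpha^\vee}$ of \cite{RW22}. There are two commuting actions of $W$ on $\KK$. The automorphism $w^\zeta$ sends $\zeta_\alpha$ to $w(\zeta_\alpha)=\zeta_{w\alpha}$ and fixes all $\nu_\alpha$ and $h$. The automorphism $w^\nu$ sends $\nu_\alpha$ to $\nu_{w\alpha}$ and fixes all $\zeta_\alpha$ and $h$.

The group $G^\vee$ has the dual root system and the same Weyl group. As in \cite{RW22}, its equivariant and dynamical variables are, respectively,
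\begin{equation}\label{dualvar}
\zetab_\alpha=\nu_\alpha^{-1},\qquad \nub_\alpha=\zeta_\alpha^{-1}.
\end{equation}
So the field for $G^\vee$ is again $\KK$, with the two actions of $W$ interchanged.

\medskip

Fix $q$ with $0<|q|<1$, and let
\[
\vt(z)=(z^{1/2}-z^{-1/2})\prod_{n\geq 1}(1-q^nz)(1-q^n/z),
\qquad
\delta(z,t)=\frac{\vt(zt)\,\vt'(1)}{\vt(z)\,\vt(t)}.
\]
Since $\vt(z^{-1})=-\vt(z)$, we have
\begin{equation}\label{odd}
\delta(z,t)=\delta(t,z)=-\delta(z^{-1},t^{-1}).
\end{equation}
Let $p(z)=\wp(\log z)$, where $\wp$ is the Weierstrass function of the lattice $2\pi i\,\ZZ+(\log q)\,\ZZ$. Weierstrass' formula \cite[\S20.53]{WW} reads
\begin{equation}\label{wei}
\delta(z,t)\,\delta(z^{-1},t)=p(t)-p(z).
\end{equation}
Indeed, both sides are even elliptic functions of $u=\log z$ that vanish at $z=t$, and their only pole modulo the lattice is at $u=0$, with principal part $-u^{-2}$.

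\section{The elliptic class of a Schubert variety and its recursion}

The local class $E_\sigma(X_\om)\in\KK$ is the elliptic class of $X_\om$, restricted to the fixed point $\sigma$ and divided by the Euler class of $T_\sigma G/B$. It is constructed from a resolution of $X_\om$ and does not depend on which one is chosen. Localization on the Bott--Samelson resolution gives the following description, which determines all the local classes and which we take as their definition.

\begin{theorem}[{\cite[Formula 1.1 and \S11.2]{RW19}}]\label{def}
We have $E_\id(X_\id)=1$, and $E_\sigma(X_\id)=0$ for $\sigma\neq\id$. If $s\in S$ and $\ell(\om s)>\ell(\om)$, then for all $\sigma\in W$
\begin{equation}\label{BS}
E_\sigma(X_{\om s})=\delta(\sigma(\zeta_s),\nu_s)\cdot s^\nu E_\sigma(X_\om)
+\delta(\sigma(\zeta_s),h)\cdot s^\nu E_{\sigma s}(X_\om).
\end{equation}
\end{theorem}

By induction, \eqref{BS} gives $E_\sigma(X_\om)=0$ whenever $\ell(\sigma)>\ell(\om)$. Hence $E_{\om s}(X_{\om s})=\delta(\zeta_{\om\alpha_s}^{-1},h)\cdot s^\nu E_\om(X_\om)$ when $\ell(\om s)>\ell(\om)$. Following a reduced word for $\tao$, we find
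\begin{equation}\label{top}
E_{\tao}(X_{\tao})=\prod_{\alpha\in\Phi_+}\delta(\zeta_\alpha^{-1},h),
\qquad
E_{\tao}(X_\om)=0\quad\text{for }\om\neq\tao.
\end{equation}

\section{Normalization and symmetrization}

The normalized classes of \cite{RW22} are
\[
\EE_\sigma(X_\om)=\cc(\om)\cdot E_\sigma(X_\om),
\qquad
\cc(\om)=\prod_{\alpha\in\Phi_+:\ \om\alpha\in\Phi_+}\delta(\nu_\alpha^{-1},h).
\]
Note that $\cc(\tao)=1$. We abbreviate $\cc=\cc(\id)$. Because $s$ negates $\alpha_s$ and permutes the other positive roots,
\begin{equation}\label{norm}
s^\nu\cc(\om)=\delta(\nu_s,h)\cdot\cc(\om s)\qquad\text{if }\ell(\om s)>\ell(\om).
\end{equation}

Let $\AA=\KK\rtimes(W\times W)$ be the skew group ring. It is generated by $\KK$ and two commuting copies $\{x_w\}$, $\{y_w\}$ of $W$, subject to
\[
x_w\,f=w^\zeta(f)\,x_w,\qquad y_w\,f=w^\nu(f)\,y_w\qquad(f\in\KK).
\]
The products $x_uy_w$ form a basis of $\AA$ over $\KK$. For $\om\in W$ define $R_\om\in\AA$ by
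\begin{equation}\label{gen}
\cc\,R_\om=\sum_{\sigma\in W}y_\om\;\EE_\sigma(X_\om)\;x_\sigma .
\end{equation}

\begin{proposition}\label{rep}
We have $R_\id=1$ and $R_uR_\om=R_{u\om}$ for all $u,\om\in W$. For $s\in S$,
\begin{equation}\label{Rs}
R_s=y_s\,\delta(\nu_s,h)^{-1}\big(\delta(\zeta_s,\nu_s)+\delta(\zeta_s^{-1},h)\,x_s\big).
\end{equation}
\end{proposition}

\begin{proof}
Clearly $R_\id=1$. Let $r$ be the right-hand side of \eqref{Rs}. It suffices to prove that $R_\om\, r=R_{\om s}$ for all $\om$.

Suppose that $\ell(\om s)>\ell(\om)$. Multiplying \eqref{gen} by $r$ on the right gives
\[
\sum_\sigma y_{\om s}\;\frac{s^\nu\cc(\om)}{\delta(\nu_s,h)}\;s^\nu E_\sigma(X_\om)\;
\big(\delta(\sigma(\zeta_s),\nu_s)\,x_\sigma+\delta(\sigma s(\zeta_s),h)\,x_{\sigma s}\big).
\]
By \eqref{norm} and \eqref{BS} this is $\cc\,R_{\om s}$.

The case $\ell(\om s)<\ell(\om)$ follows once we know that $r^2=1$. Dropping the index $s$, we have
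\begin{align*}
\delta(\nu,h)\delta(\nu^{-1},h)\,r^2
&=\big(\delta(\zeta,\nu^{-1})+\delta(\zeta^{-1},h)\,x\big)\big(\delta(\zeta,\nu)+\delta(\zeta^{-1},h)\,x\big)\\
&=\big(p(\zeta)-p(\nu)\big)+\big(p(h)-p(\zeta)\big)\\
&=\delta(\nu,h)\delta(\nu^{-1},h).
\end{align*}
Here the terms linear in $x$ cancel by \eqref{odd}, and the rest is \eqref{wei}.
\end{proof}

Now form the \emph{symmetrizer}
\[
\Omega=\cc\sum_{\om\in W}R_\om=\sum_{\sigma,\om\in W}y_\om\;\EE_\sigma(X_\om)\;x_\sigma .
\]
Proposition \ref{rep} shows that $L_s\,\Omega=\Omega$, where $L_s=\cc\,R_s\,\cc^{-1}$. Since $s^\nu(\cc)/\cc=\delta(\nu_s,h)/\delta(\nu_s^{-1},h)$, we have
\begin{equation}\label{Ls}
L_s=y_s\,\delta(\nu_s^{-1},h)^{-1}\big(\delta(\zeta_s,\nu_s)+\delta(\zeta_s^{-1},h)\,x_s\big).
\end{equation}

\section{The main theorem}

\begin{theorem}[{Rim\'anyi--Weber \cite[Theorem 7]{RW22}}]\label{main}
For all $\sigma,\om\in W$,
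\[
(-1)^{\ell(\tao)}\,\Big(\EE_{\tao\om^{-1}}(X_{\tao\sigma^{-1}})\Big)^{\#}=\EE_\sigma(X^\vee_\om),
\]
where $\#$ is the substitution
\[
\zeta_s:=\tao(\nub_s),\qquad \nu_s:=\zetab_s^{-1},\qquad h:=h^{-1}.
\]
\end{theorem}

\begin{proof}
For $f\in\KK$ let $f^*$ be obtained by inverting $h$ and all the $\zeta_s$. By \eqref{dualvar}, $f^\#=\tao^\zeta(f^*)$. The operation $*$ commutes with both actions of $W$, so it extends to an anti-automorphism of $\AA$ with $x_w^*=x_{w^{-1}}$ and $y_w^*=y_{w^{-1}}$.

The previous section applies to $G^\vee$ inside the same ring $\AA$, with $x$ and $y$ interchanged and with the variables \eqref{dualvar}. It provides elements $L_s^\vee$ and
\[
\Omega^\vee=\sum_{\sigma,\om\in W}x_\om\;\EE_\sigma(X_\om^\vee)\;y_\sigma,
\qquad\text{with}\qquad L_s^\vee\,\Omega^\vee=\Omega^\vee .
\]
Fix $s\in S$ and put
\[
a=\delta(\zeta_s,h)\,x_s,\qquad b=\delta(\nu_s,h)\,y_s,\qquad d=\delta(\zeta_s,\nu_s).
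\]
From \eqref{Ls}, \eqref{Rs} and \eqref{odd} we get
\begin{align*}
L_s^\vee&=x_s\,\delta(\zeta_s,h)^{-1}\big(\delta(\nu_s^{-1},\zeta_s^{-1})+\delta(\nu_s,h)\,y_s\big)=a^{-1}(b-d),\\
R_s^*&=\big(\delta(\zeta_s^{-1},\nu_s)+x_s\,\delta(\zeta_s,h^{-1})\big)\,\delta(\nu_s,h^{-1})^{-1}\,y_s=b^{-1}(a+d).
\end{align*}
Thus $L_s^\vee\,\Omega^\vee=\Omega^\vee$ and $R_s^*\,\Omega^\vee=\Omega^\vee$ are the same equation, namely $(a+d-b)\,\Omega^\vee=0$. As each $R_u^*$ is a product of elements $R_s^*$, it follows that
\begin{equation}\label{fixed}
R_u^*\,\Omega^\vee=\Omega^\vee\qquad\text{for all }u\in W.
\end{equation}

Grade $\AA$ by $W$, giving $y_w$ degree $w$ and giving $\KK$ and all $x_w$ degree $\id$. Then $R_u^*$ has degree $u^{-1}$. By \eqref{top} for $G^\vee$, the part of $\Omega^\vee$ of degree $\tao$ is
\[
x_{\tao}\prod_{\alpha\in\Phi_+}\delta(\nu_\alpha,h)\;y_{\tao}=(-1)^N\,\cc^*\,x_{\tao}y_{\tao}.
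\]
Take $u=\tao\sigma^{-1}$, so that $u^{-1}\tao=\sigma$. The part of \eqref{fixed} of degree $\sigma$ reads
\begin{align*}
\sum_{\om\in W}x_\om\;\EE_\sigma(X^\vee_\om)\;y_\sigma
&=(-1)^N\,(\cc\,R_u)^*\,x_{\tao}y_{\tao}\\
&=(-1)^N\sum_{v\in W}x_{v^{-1}}\;\EE_v(X_u)^*\;y_{u^{-1}}\,x_{\tao}y_{\tao}\\
&=(-1)^N\sum_{v\in W}x_{v^{-1}\tao}\;\EE_v(X_u)^\#\;y_\sigma .
\end{align*}
The term containing $x_\om$ on the right is the one with $v=\tao\om^{-1}$. Comparing these terms proves the theorem.
\end{proof}

Summing over $\sigma$, we can state all instances of the theorem as one identity between the two symmetrizers:
\begin{equation}\label{one}
\Omega^\vee=(-1)^{\ell(\tao)}\;\Omega^*\,x_{\tao}y_{\tao}.
\end{equation}

\begin{example}
For $G=\SL_2$, omitting the index $s$, we have
\begin{align*}
\Omega&=\delta(\nu^{-1},h)+y\,\delta(\zeta,\nu)+y\,\delta(\zeta^{-1},h)\,x,\\
\Omega^\vee&=\delta(\zeta,h)-x\,\delta(\zeta,\nu)+x\,\delta(\nu,h)\,y .
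\end{align*}
Then $\Omega^*xy=-x\,\delta(\nu,h)\,y+x\,\delta(\zeta,\nu)-\delta(\zeta,h)=-\Omega^\vee$, in agreement with \eqref{one}.
\end{example}

\begin{remark}
The proof accounts for the shape of the statement. The indices $\sigma$ and $\om$ are exchanged because $x$ and $y$ are, and they are inverted because $*$ reverses products. The element $\tao$ appears because only one Schubert variety passes through the fixed point $\tao$. The sign comes from applying \eqref{odd} to the $N$ factors of $\cc^*$.
\end{remark}

\begin{remark}
The R-matrix recursion comes out as a by-product. Expanding $L_s\,\Omega=\Omega$ in the basis of $\AA$ gives its normalized form in \cite[Proposition 4]{RW22}. The link between that recursion and the group law of the operators is noted in \cite{Zh}.
\end{remark}

\section{Example: the self-dual group $\SL_3$}

Let $G=\SL_3$, $\sigma=\id$ and $\om=\tao$, and write $(z|t)$ for $\delta(z,t)$. Applying \eqref{BS} along the word $s_2s_1s_2$ and using \eqref{wei}, we obtain
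\[
\EE_\id(X_{\tao})=(\zeta_2|\nu_2)(\zeta_2|\nu_1)(\zeta_1|\nu_1\nu_2)
+\big(p(h)-p(\zeta_2)\big)(\zeta_1\zeta_2|\nu_1\nu_2).
\]
The substitution $\#$ swaps $\zeta_1$ with $\zeta_2$ and inverts $h$, so
\[
\EE_\id(X_{\tao})^\#=(\zeta_1|\nu_2)(\zeta_1|\nu_1)(\zeta_2|\nu_1\nu_2)
+\big(p(h)-p(\zeta_1)\big)(\zeta_1\zeta_2|\nu_1\nu_2).
\]
On the dual side, the word $s_1s_2s_1$ gives
\[
-\EE_\id(X^\vee_{\tao})=(\zeta_1|\nu_1)(\zeta_2|\nu_1)(\zeta_1\zeta_2|\nu_2)
+\big(p(h)-p(\nu_1)\big)(\zeta_1\zeta_2|\nu_1\nu_2).
\]
Theorem \ref{main} says that the last two expressions are equal. Subtract them, use $p(\zeta_1)-p(\nu_1)=(\zeta_1|\nu_1)(\zeta_1|\nu_1^{-1})$, and divide by $(\zeta_1|\nu_1)$. The equality becomes
\[
(\zeta_1|\nu_2)(\zeta_2|\nu_1\nu_2)=(\zeta_2|\nu_1)(\zeta_1\zeta_2|\nu_2)+(\zeta_1|\nu_1^{-1})(\zeta_1\zeta_2|\nu_1\nu_2),
\]
which is Fay's trisecant identity.

\begin{thebibliography}{RSVZ}

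\bibitem[AO]{AO} M.~Aganagic, A.~Okounkov. \emph{Elliptic stable envelopes}. J. Amer. Math. Soc. 34 (2021), 79--133.

\bibitem[BL]{BL} L.~Borisov, A.~Libgober. \emph{Elliptic genera of singular varieties}. Duke Math. J. 116 (2003), 319--351.

\bibitem[Hu]{Hu} J.~E.~Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem[KK]{KK} B.~Kostant, S.~Kumar. \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}. Adv. Math. 62 (1986), 187--237.

\bibitem[LXZ]{LXZ} C.~Lenart, R.~Xiong, C.~Zhong. \emph{Combinatorial aspects of elliptic Schubert calculus}. arXiv:2510.04336.

\bibitem[LZZ]{LZZ} C.~Lenart, G.~Zhao, C.~Zhong. \emph{Elliptic classes via the periodic Hecke module and its Langlands dual}. arXiv:2309.09140.

\bibitem[RSVZ]{RSVZ} R.~Rim\'anyi, A.~Smirnov, A.~Varchenko, Z.~Zhou. \emph{Three-dimensional mirror self-symmetry of the cotangent bundle of the full flag variety}. SIGMA 15 (2019), 093.

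\bibitem[RW19]{RW19} R.~Rim\'anyi, A.~Weber. \emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution}. J. Topol. 13 (2020), 1139--1182; arXiv:1904.10852.

\bibitem[RW22]{RW22} R.~Rim\'anyi, A.~Weber. \emph{Elliptic classes on Langlands dual flag varieties}. Commun. Contemp. Math. 24 (2022); arXiv:2007.08976.

\bibitem[WW]{WW} E.~T.~Whittaker, G.~N.~Watson. \emph{A course of modern analysis}. 4th ed., Cambridge University Press, 1927.

\bibitem[Zh]{Zh} C.~Zhong. \emph{Elliptic Schubert classes and the Poincar\'e duality}. arXiv:2506.16290.

\end{thebibliography}

\end{document}
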